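\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Expander Decomposition\\ with $O(\phi m\log^2 n)$ Inter-Cluster Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\phi,\epsilon)$-expander decomposition splits a graph with $n$ vertices and $m$ edges into clusters of conductance at least $\phi$ while cutting at most $\epsilon m$ edges. Agassy, Dorfman and Kaplan (ADK) achieved $\epsilon=O(\phi\log^2 n)$ in randomized $O(m\log^7 n+m\log^4 n/\phi)$ time, by extending a spectral cut player to a cut-matching game in which vertices get deleted. We give a short, self-contained proof of their theorem, with the same running time.

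The main observation is that the cut player never has to learn about the deletions. When it asks us to match a deleted vertex, we join that vertex to the entire opposite side by light fake edges. These edges are spread too thinly to help any set of surviving vertices, so a game without deletions already certifies that the survivors form a near expander. We analyze this game with two elementary matrix inequalities, and one flow lemma serves for both matching and trimming.
\end{abstract}

\section{Introduction}

The \emph{volume} $\vol(X)$ of a set of vertices is its total degree. A graph has \emph{conductance} at least $\phi$, or is a \emph{$\phi$-expander}, if at least $\phi\vol(X)$ edges leave every set $X$ that holds at most half of the volume. A \emph{$(\phi,\epsilon)$-expander decomposition} of a graph with $n$ vertices and $m$ edges consists of clusters that partition the vertices, induce $\phi$-expanders, and have no more than $\epsilon m$ edges between them.

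Splitting along sparse cuts until none is left gives $\epsilon=O(\phi\log n)$, and in general one cannot do better (see \cite{SW19}). For use inside fast graph algorithms, however, the partition must be found in near-linear time. Saranurak and Wang \cite{SW19} (SW) achieved $\epsilon=O(\phi\log^3 n)$ in $\tilde O(m/\phi)$ time, and Agassy, Dorfman and Kaplan \cite{ADK23} (ADK) improved this to $\epsilon=O(\phi\log^2 n)$.

\smallskip\noindent
{\bf Cut-matching:}
Both algorithms rest on the game of Khandekar, Rao and Vazirani \cite{KRV09} (KRV). In each round a cut player divides the vertices into two sides. A matching player then computes a flow, and either routes a matching between the sides or finds a sparse cut. If no cut turns up in $O(\log^2 n)$ rounds, the matchings form an expander, which certifies that the graph expands. The game loses a factor of $O(\log^2 n)$ with the cut player of KRV, and $O(\log n)$ with the spectral player of Orecchia, Schulman, Vazirani and Vishnoi \cite{OSVV08} (OSVV).

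Stopping at the first sparse cut makes a recursive decomposition too slow, because the cut may be tiny. Following R\"acke, Shah and T\"aubig \cite{RST14}, SW delete the small side and play on. This \emph{non-stop} game ends with a fairly balanced sparse cut, or with a large \emph{near expander} that can be trimmed to an expander. SW asked whether the OSVV player could be made non-stop, and ADK answered by redoing the spectral analysis on a shrinking vertex set. Their proof uses a projection that changes between rounds, a potential bound that tracks deleted vertices, a selection lemma from \cite{RST14}, a multi-commodity embedding of a random walk, and a Cheeger-type inequality for near expanders.

\smallskip
{\bf Our contribution:}
We reprove the theorem of ADK (Theorem~\ref{thm:main}) without these five ingredients. The bounds are theirs, and the contribution is the proof. Its only outside tool beyond basic linear algebra and probability is Hoeffding's inequality.

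The idea is to hide the deletions from the cut player. If a deleted vertex has to be matched, we spread its weight uniformly over the opposite side on \emph{fake} edges. Deleted vertices hold a small multiple of $1/\log n$ of the volume, since otherwise we already have a balanced cut. Over $O(\log^2 n)$ rounds, a surviving set $X$ therefore receives fake weight at most a small multiple of $\log n\cdot\vol(X)$. The game makes weight $\Omega(\log n)\cdot\vol(X)$ leave $X$, so most of that weight is real. This gives near expansion directly.

The remaining parts are short too. Our cut player is essentially that of OSVV. We analyze it by a one-step trace inequality (Lemma~\ref{lem:trace}) and a telescoping sum (Lemma~\ref{lem:drift}), the latter replacing both the embedding and Cheeger's inequality. A single flow lemma (Lemma~\ref{lem:flow}), proved by counting tokens, implements the matching player and the trimming step. The trimming argument and the recursion are those of SW.

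\smallskip
{\bf Further related work:}
Fake edges go back to KRV. Chuzhoy et al.\ \cite{CGL20} use them to keep the game on a fixed vertex set and prune them afterwards. Henzinger, M\"unk and R\"acke \cite{HMR26} carry that approach over to a primal-dual SDP algorithm, with a pruning step based on fair cuts \cite{LNPS23}. For constant $\kappa>0$ they obtain $\epsilon=O(\phi\log^{3/2}n)$ in expected $\tilde O(m+n^{1+\kappa})$ time. Our fake edges need no pruning, because they are uniform. In this they resemble the stars that Orecchia and Vishnoi \cite{OV11} and Orecchia, Sachdeva and Vishnoi \cite{OSV12} attach to unbalanced cuts in spectral algorithms for balanced separators.

The analysis of ADK has been extended to general vertex weights \cite{ADK25,HMR25}. Vaughn \cite{Vau26} obtains the same $\epsilon$ faster, in $O(n+m\log^4 n+m\log n/\phi)$ time, and also treats weighted and directed graphs. His cut player discards walk mass at vertices with large scores and refills lost mass from the average distribution, a step related to our uniform spreading. Its analysis combines a trace potential with mutual information. In polynomial time, Bansal, Jambulapati and Saranurak \cite{BJS26} reach $\epsilon=\phi\log^{1+o(1)}n$.

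\smallskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:game} states the theorems and describes the two players, and Section~\ref{sec:analysis} analyzes them. Appendix~\ref{app:main} derives the decomposition, and Appendix~\ref{app:flow} proves the flow lemma.

\section{Preliminaries}\label{sec:prelim}

The input $G=(V,E)$ is undirected and unweighted. Parallel edges are allowed if $m=n^{O(1)}$. Isolated vertices can be output as singleton clusters, so we assume that there are none. Degrees $d(v)$ and volumes always refer to $G$. We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $s(X)=\sum_{v\in X}s(v)$ for a function $s$ on vertices. The all-ones vector is $\one$, the Euclidean and operator norms are both $\norm\cdot$, and $\preceq$ is the positive semidefinite order. As in \cite{ADK23}, arithmetic operations take unit time.

Fix a positive integer $b$, which controls the failure probability. Throughout, including in recursive calls,
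\[
 k=\lceil\log_2(n+2m)\rceil=\Theta(\log n),\qquad K=1000(b+5)k,\qquad T=Kk .
\]

\begin{definition}[Expander, near expander]
For $A\subseteq U\subseteq V$, the set $A$ is a \emph{near $\phi$-expander in $U$} if $e(X,U\setminus X)\ge\phi\vol(X)$ for every $X\subseteq A$ with $\vol(X)\le\vol(A)/2$. The case $U=A$ says that $G\{A\}$ is a $\phi$-expander, where $G\{A\}$ is $G[A]$ with loops added to restore the degrees.
\end{definition}

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
If $a\in\mathbb R^N$, $\lambda>0$, and $g$ is uniform in $\{-1,1\}^N$, then $\Pr[\langle a,g\rangle^2>2\lambda\norm a^2]\le2e^{-\lambda}$.
\end{fact}

\section{Expander decomposition via cut-matching with fake edges}\label{sec:game}

We use the following game, in which nothing is ever deleted.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
The game is played on a set $\Omega$ of $N$ \emph{ports}, where $2\le N\le2^k$. In round $t=1,\dots,T$:
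\begin{itemize}
\item The cut player declares at most $N/2$ ports to be \emph{sources}. The other ports are \emph{sinks}.
\item The matching player replies with a \emph{loose matching} $M_t$. This is a bipartite graph between sources and sinks, with nonnegative edge weights, in which each source has weighted degree exactly $1$ and each sink has weighted degree at most $5$.
\end{itemize}}}
\end{center}

Let $M_t(X,\Omega\setminus X)$ be the weight of the edges of $M_t$ with exactly one end in $X$.

\begin{theorem}[Cut player]\label{thm:player}
There is a randomized cut player such that, against any matching player, with probability at least $1-2^{-bk}$,
\begin{equation}\label{eq:win}
 \sum_{t=1}^T M_t(X,\Omega\setminus X)\ge5k|X|\qquad\text{for all $X\subseteq\Omega$ with $|X|\le N/2$.}
\end{equation}
If the Laplacian of each $M_t$ can be applied to a vector in $O(N)$ time, the player takes $O(Nk^5)$ time in total.
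\end{theorem}

We use this player as a black box to obtain the non-stop guarantee.

\begin{theorem}[Cut-matching step]\label{thm:step}
Let $U\subseteq V$ have at least two vertices, let $N=\vol(U)$, and let $c\ge1$ be an integer. In $O(N(k^5+ck^3))$ time we can find a possibly empty set $R\subseteq U$ with
\begin{equation}\label{eq:sparse}
 c\cdot e(R,U\setminus R)\le2\vol(R)\qquad\text{and}\qquad\vol(R)\le7N/8,
\end{equation}
such that with probability at least $1-2^{-bk}$ one of the following holds:
\begin{enumerate}
\item $\vol(R)>N/(8K)$.
\item $U\setminus R$ is a near $\frac4{cK}$-expander in $U$.
\end{enumerate}
\end{theorem}

Trimming and recursion then give the main theorem, which is Theorem 4.4 of \cite{ADK23}.

\begin{theorem}[Expander decomposition]\label{thm:main}
For every $\phi>0$, a randomized algorithm partitions $V$ into clusters $V_1,\dots,V_r$ in $O(m\log^7 n+m\log^4 n/\phi)$ time, so that $\sum_i e(V_i,V\setminus V_i)=O(\phi m\log^2 n)$ and, with high probability, every $G\{V_i\}$ is a $\phi$-expander.
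\end{theorem}

\begin{remark}
Theorem~\ref{thm:step} also yields Theorem 4.3 of \cite{ADK23}. For $\phi<1/\log n$, take $U=V$ and $c=\lceil1/(\phi\log n)\rceil$, so the time is $O(m\log^5 n+m\log^2 n/\phi)$. In Case~1 the cut has conductance $O(\phi\log n)$ and both sides have volume $\Omega(m/\log n)$. Otherwise $\vol(R)\le m/(20\log n)$, the set $V\setminus R$ is a near $\Omega(\phi)$-expander, and $R$ is empty or has conductance at most $2\phi\log n$.
\end{remark}

\subsection{Cut player}

Let $\LL_t$ be one tenth of the Laplacian of $M_t$, that is,
\[
 x^\top\LL_tx=\frac1{10}\sum_{\{i,j\}}M_t(i,j)(x_i-x_j)^2 .
\]
Weighted degrees are at most $5$, so $0\preceq\LL_t\preceq I$. Also $\LL_t\one=0$. With $P=I-\one\one^\top/N$, define
\[
 B_t=I-\frac{\LL_t}{4k},\qquad F_t=B_t\cdots B_1P,\qquad Y_t=F_tF_t^\top,\qquad\psi(t)=\tr Y_t^{2k}.
\]
In round $t$ the player draws a fresh uniform vector $g\in\{-1,1\}^\Omega$ and computes $u=Y_{t-1}^kg$. Let $\theta$ be a median entry of $u$, so that each of $\{i:u_i>\theta\}$ and $\{i:u_i<\theta\}$ has at most $N/2$ ports. Of these two sets, the one with the larger sum of $(u_i-\theta)^2$ becomes the set of sources.

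\subsection{Matching player}\label{sec:matching}

The matching player relies on the following lemma, proved in Appendix~\ref{app:flow}. Walks of length zero are allowed.

\begin{lemma}[Flow]\label{lem:flow}
Let $A\subseteq V$, let $c\ge1$ be an integer, and let $s,\tau:A\to\mathbb Z_{\ge0}$. In $O(ck(\vol(A)+s(A)))$ time we can find a partition $A=S\cup A'$ and a family of walks in $G[A']$ such that:
\begin{enumerate}
\item[(a)] $c\cdot e(S,A')+\tau(S)\le s(S)+\vol(S)/2$.
\item[(b)] Exactly $s(v)+c\cdot e(v,S)$ walks start at each $v\in A'$, and at most $\tau(v)$ walks end there. Together the walks traverse each edge at most $c$ times.
\end{enumerate}
\end{lemma}

The algorithm for Theorem~\ref{thm:step} gives each vertex $v\in U$ its own $d(v)$ ports, for a total of $N$. It starts with $R=\emptyset$ and answers round $t$ as follows.
\begin{enumerate}
\item Let $A=U\setminus R$. For $v\in A$, let $s(v)$ be the number of source ports of $v$, and let $\tau(v)=4(d(v)-s(v))$. Apply Lemma~\ref{lem:flow} and add $S$ to $R$.
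\item If $\vol(R)>N/(8K)$, stop and return $R$.
\item \emph{Real edges.} Give each source port of each $v\in A'$ its own walk starting at $v$. Join the port, with weight $1$, to a sink port of the last vertex of that walk. By (b) and the choice of $\tau$, we can use each sink at most four times.
\item \emph{Fake edges.} Join each source port of each $v\in R$ to all the sinks in $\Omega$, by edges of equal weight and total weight $1$.
\end{enumerate}
If all $T$ rounds are completed, the algorithm returns $R$. There are at least $N/2$ sinks, so in each completed round
\begin{equation}\label{eq:fake}
 \text{the fake weight at a sink is at most }\ \frac{\vol(R)}{N/2}\le\frac1{4K}.
\end{equation}
In particular, the real and fake edges together form a loose matching $M_t$.

\section{Analysis of the two players}\label{sec:analysis}

\subsection{The potential decreases}

The first lemma could be deduced from the Lieb--Thirring inequality \cite{LT76}, a form of which is used by OSVV and ADK. We prove it directly.

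\begin{lemma}\label{lem:trace}
Let $Y\succeq0$ and $0\preceq\LL\preceq I$, let $p\ge1$ be an integer, and let $B=I-\LL/(2p)$. Then
\[
 \tr(BYB)^p\le\tr Y^p-\tfrac13\tr(\LL Y^p).
\]
\end{lemma}
\begin{proof}
We first check a special case of H\"older's inequality: if $\norm{H_1},\dots,\norm{H_p}\le1$, then
\begin{equation}\label{eq:holder}
 \tr(H_1YH_2Y\cdots H_pY)\le\tr Y^p .
\end{equation}
Write $Y=\sum_ja_j\Pi_j$ with $a_j\ge0$, where $\Pi_j$ projects onto the top $j$ vectors of an eigenbasis of $Y$, and expand both sides. The matrix $H_1\Pi_{j_1}\cdots H_p\Pi_{j_p}$ has norm at most $1$ and rank at most $\min_ij_i$. Its trace is therefore at most $\min_ij_i=\tr(\Pi_{j_1}\cdots\Pi_{j_p})$, which proves \eqref{eq:holder}.

Now replace each of the $2p$ factors $B$ in $(BYB)^p$, independently, by $I-\LL$ with probability $1/(2p)$ and by $I$ otherwise. The expected trace is $\tr(BYB)^p$. By \eqref{eq:holder} and cyclicity, every outcome has trace at most $\tr Y^p$. With probability $(1-\frac1{2p})^{2p-1}>\frac13$, exactly one factor becomes $I-\LL$, and then the trace equals $\tr Y^p-\tr(\LL Y^p)$. Since $\tr(\LL Y^p)\ge0$, the lemma follows.
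\end{proof}

\begin{lemma}\label{lem:potential}
Conditioned on the first $t-1$ rounds, $\EE[\psi(t)]\le\left(1-\frac1{1000k}\right)\psi(t-1)$.
\end{lemma}
\begin{proof}
Let $W=Y_{t-1}^k$ have rows $w_i$, so that $u_i=\langle w_i,g\rangle$ and $\psi(t-1)=\sum_i\norm{w_i}^2$. Since $Y_t=B_tY_{t-1}B_t$, Lemma~\ref{lem:trace} with $p=2k$ gives
\begin{equation}\label{eq:drop}
 \psi(t-1)-\psi(t)\ge\frac13\tr(W\LL_tW)=\frac1{30}\sum_{\{i,j\}}M_t(i,j)\norm{w_i-w_j}^2\ge0 .
\end{equation}
We have $u\perp\one$, because $\one^\top F_{t-1}=0$. Moreover, $|u_i-u_j|\ge|u_i-\theta|$ for every source $i$ and sink $j$. Hence every loose matching satisfies
\begin{equation}\label{eq:median}
 \sum_{\{i,j\}}M_t(i,j)(u_i-u_j)^2\ge\sum_{\text{sources }i}(u_i-\theta)^2\ge\frac12\norm{u-\theta\one}^2\ge\frac12\norm u^2 .
\end{equation}
Call $g$ \emph{good} if $(u_i-u_j)^2\le8k\norm{w_i-w_j}^2$ for all $i,j$. For good $g$, \eqref{eq:drop} and \eqref{eq:median} show that the potential drops by at least $\norm u^2/(480k)$. By Fact~\ref{fact:hoeffding} and $N\le2^k$, the vector $g$ fails to be good with probability at most $N^2e^{-4k}\le1/(2N)$. Now $\EE\norm u^2=\psi(t-1)$, and $\norm u^2\le N\psi(t-1)$ always, by Cauchy--Schwarz. So the good vectors contribute at least $\psi(t-1)/2$ to $\EE\norm u^2$, and the expected drop is at least $\psi(t-1)/(960k)$.
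\end{proof}

\subsection{The loose matchings form an expander}

The next lemma says that the walk moves a vector far only if the matchings cut across it. For projections, this inequality is familiar from the quantum union bound \cite{Sen12}.

\begin{lemma}\label{lem:drift}
If $x\perp\one$, then $\norm{x-F_Tx}^2\le\frac1{4k}\sum_{t=1}^Tx^\top\LL_tx$.
\end{lemma}
\begin{proof}
Let $y=F_{t-1}x$ and $H=\LL_t/(4k)$. Then $F_tx=y-Hy$ and $0\preceq H^2\preceq H$, so
\begin{align*}
 \norm{x-F_tx}^2-\norm{x-y}^2&=2(x-y)^\top Hy+y^\top H^2y\le2x^\top Hy-y^\top Hy\\
 &=x^\top Hx-(x-y)^\top H(x-y)\le x^\top Hx .
\end{align*}
Sum over $t$, and use $F_0x=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:player}]
As $\psi(0)=N-1\le2^k$, Lemma~\ref{lem:potential} gives $\EE[\psi(T)]\le2^ke^{-(b+5)k}\le2^{-(b+4)k}$. By Markov's inequality, with probability at least $1-2^{-bk}$ we have $\norm{F_T}^{4k}\le\psi(T)\le2^{-4k}$, and thus $\norm{F_T}\le\frac12$. In that case Lemma~\ref{lem:drift} gives, for all $x\perp\one$,
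\[
 \sum_tx^\top\LL_tx\ge4k\norm{x-F_Tx}^2\ge k\norm x^2 .
\]
For $|X|\le N/2$, let $x$ be the indicator vector of $X$ minus $\frac{|X|}N\one$. Then $\norm x^2\ge|X|/2$ and $x^\top\LL_tx=M_t(X,\Omega\setminus X)/10$, which proves \eqref{eq:win}.

Each round applies $O(kT)$ factors $B_i$ or $P$ to a vector and sorts the result. The total time is $O(NkT^2)=O(Nk^5)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

\begin{proof}
Consider one round of the algorithm in Section~\ref{sec:matching}. Since $s(S)\le\vol(S)$, Lemma~\ref{lem:flow}(a) gives $c\cdot e(S,A')\le2\vol(S)$. Summing over the rounds proves the first bound in \eqref{eq:sparse}. The same inequality (a) gives $4(\vol(S)-s(S))\le s(S)+\vol(S)/2$, so $\vol(S)\le\frac{10}7s(S)\le\frac34N$. Before the last round we had $\vol(R)\le N/8$, so the second bound holds too.

If the algorithm stops early, we are in Case~1. For the analysis only, let such a game continue with arbitrary loose matchings. By Theorem~\ref{thm:player}, it now suffices to show that Case~2 holds whenever the algorithm completes $T$ rounds and \eqref{eq:win} holds.

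Let $X\subseteq U\setminus R$ have $\vol(X)\le N/2$, and consider the edges of $M_t$ that leave the $\vol(X)$ ports of $X$. Each real one has its own walk between $X$ and $U\setminus X$, so there are at most $c\cdot e(X,U\setminus X)$ of these. Each fake one has its source in $R$, and hence its sink in $X$. By \eqref{eq:fake}, the fake ones weigh at most $\vol(X)/(4K)$ in total. Summing over the $T=Kk$ rounds, we get
\[
 5k\vol(X)\le cKk\cdot e(X,U\setminus X)+\tfrac14k\vol(X).
\]
Thus $e(X,U\setminus X)\ge4\vol(X)/(cK)$, as required.

The $T$ flow computations take $O(ckN)$ time each. Every $M_t$ consists of at most $N/2$ real edges and one complete bipartite graph with equal weights. We store the latter by its two sides and apply its Laplacian in $O(N)$ time, by summing the vector over each side. So the cut player takes $O(Nk^5)$ time.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

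The trimming step of SW takes one more call to Lemma~\ref{lem:flow}.

\begin{lemma}[Trimming]\label{lem:trim}
Suppose that Theorem~\ref{thm:step} returns a set $R$ with $\vol(R)\le N/(8K)$. In $O(Nck^2)$ time we can find a set $R'$ with $R\subseteq R'\subseteq U$ that also satisfies \eqref{eq:sparse}. If Case~2 holds, then $G\{U\setminus R'\}$ is a $\frac1{cK}$-expander.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:flow} to $A=U\setminus R$ with capacity $c'=cK$ in place of $c$, with $s(v)=c'e(v,R)$, and with $\tau(v)=d(v)$. Let $R'=R\cup S$. By \eqref{eq:sparse}, $s(A)\le2K\vol(R)\le N/4$, which gives the running time. Property (a) reads
\[
 c'e(S,A')+\vol(S)/2\le s(S)=c'e(S,R).
\]
Hence $\vol(S)\le N/2$ and $e(R',A')\le e(R,A')+e(R,S)=e(R,A)$. So $R'$ satisfies \eqref{eq:sparse}.

Let $X\subseteq A'$ have $\vol(X)\le\vol(A')/2$. By (b), exactly $c'e(X,R')$ walks start in $X$. At most $\vol(X)$ of them end in $X$, and at most $c'e(X,A'\setminus X)$ leave it. In Case~2 we therefore have
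\[
 4\vol(X)\le c'e(X,R')+c'e(X,A'\setminus X)\le\vol(X)+2c'e(X,A'\setminus X),
\]
so $e(X,A'\setminus X)\ge\vol(X)/c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\phi>1/K$, output singletons, which cuts at most $m\le\phi Km$ edges. Otherwise let $c=\lfloor1/(\phi K)\rfloor\ge1/(2\phi K)$, and run the following procedure on $U=V$.
\begin{quote}
If $U$ is a single vertex, output it. Otherwise compute $R$ by Theorem~\ref{thm:step}. If $\vol(R)>\vol(U)/(8K)$, recurse on $R$ and on $U\setminus R$. If not, replace $R$ by the set $R'$ of Lemma~\ref{lem:trim}, output $U\setminus R$ as a cluster, and recurse on $R$ if it is nonempty.
\end{quote}

\emph{Conductance.} The calls are on distinct sets of a laminar family, so there are at most $2n$ of them. With probability at least $1-2n\cdot2^{-bk}\ge1-2n^{1-b}$ none of them fails, and then every cluster has conductance at least $1/(cK)\ge\phi$.

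\emph{Inter-cluster edges.} By \eqref{eq:sparse}, we can pay for the edges cut in a call by charging $2d(v)/c$ to each $v\in R$. Each time $v$ is charged, the set containing it loses at least an eighth of its volume. So $v$ is charged $O(k)$ times, and $O(mk/c)=O(\phi m\log^2n)$ edges are cut.

\emph{Running time.} Every recursive call made from $U$ is on a set of volume at most $(1-\frac1{8K})\vol(U)$, so the depth is $O(Kk)=O(k^2)$. The sets at any one depth are disjoint. The total time is thus $O(m(k^7+ck^5))=O(m\log^7n+m\log^4n/\phi)$.
\end{proof}

\section{Bounded-height flow}\label{app:flow}

We prove Lemma~\ref{lem:flow} by push-relabel \cite{GT88} with bounded height and level cuts, as in \cite{HRW17,SW19}. We move one unit of flow at a time, and we saturate each level cut before deleting it. Property (a) then follows by counting.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $h=4ck$. Each edge $vw$ of $G[A]$ carries an integer flow $f(v,w)=-f(w,v)\in[-c,c]$, initially $0$. Each vertex $v\in A$ is initially \emph{live}, has level $\ell(v)=0$, and holds $s(v)$ waiting \emph{tokens}. As long as a live vertex has a waiting token, we pick one such token and follow it until it is absorbed or deleted. When the token is at $v$, we apply the first rule that fits.
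\begin{description}
\item[Absorb.] If $v$ has absorbed fewer than $\tau(v)$ tokens, it absorbs this one permanently.
\item[Move.] If there is an edge $vw$ with $w$ live, $\ell(w)<\ell(v)$ and $f(v,w)<c$, move the token to $w$ and add $1$ to $f(v,w)$.
\item[Raise.] Add $1$ to $\ell(v)$. If now $\ell(v)=h$, delete a level cut as described below.
\end{description}
A vertex is raised only when the first two rules do not apply, and tokens move only to lower levels. So two invariants hold:
\begin{enumerate}
\item[(i)] A vertex $v$ of positive level has absorbed $\tau(v)$ tokens.
\item[(ii)] If $vw$ is an edge between live vertices and $\ell(v)\ge\ell(w)+2$, then $f(v,w)=c$.
\end{enumerate}

\emph{Deleting a level cut.} Let $Z_i$ be the set of live vertices of level at least $i$. Since $\vol(Z_h)\ge1$ and $(1+\frac1{4c})^h\ge2^k>\vol(A)$, some $i\in\{1,\dots,h\}$ satisfies
\[
 \vol(Z_{i-1}\setminus Z_i)\le\vol(Z_i)/(4c).
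\]
For every edge $vw$ with $v\in Z_i$ and $w$ live and outside $Z_i$, create $c-f(v,w)\le2c$ new waiting tokens at $w$, and set $f(v,w)=c$. By (ii), only edges with $w\in Z_{i-1}\setminus Z_i$ create any tokens, so at most $\vol(Z_i)/2$ are created. Then delete $Z_i$ with all its tokens, including the one being followed.

\emph{Correctness.} At the end, let $S$ be the deleted vertices and $A'$ the live ones. At all times, the number of tokens at a live vertex $v$ equals $s(v)$ plus the net flow into $v$, and every edge from a deleted vertex to a live one carries flow $c$. So at the end $f$, restricted to $G[A']$, routes the supplies $s(v)+c\cdot e(v,S)$ to the absorbed tokens, of which each $v$ has at most $\tau(v)$. From each unit of supply, follow edges with positive flow, removing one unit from each, until an unclaimed absorbed token is reached. The resulting walks satisfy (b).

In total there were at most $s(A)+\vol(S)/2$ tokens. Exactly $s(A')+c\cdot e(S,A')$ of them remain in $A'$, and by (i) at least $\tau(S)$ were deleted. This proves (a).

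\emph{Running time.} There are at most $h|A|$ raises. A token starts below level $h$, goes down with each of its moves, and goes up by one with each raise that it causes. So there are at most $h(s(A)+\vol(A)/2)+h|A|$ moves. An edge that cannot be used for a move from $v$ stays unusable until $v$ is raised, because levels never decrease and $f(v,w)$ decreases between live vertices only when $\ell(w)>\ell(v)$. Hence one scan of the edges of $v$ per level suffices, for a total of $O(h\vol(A))$ time. If we keep the vertex list and the volume of each level, each of the at most $|A|$ deletions takes $O(h+\vol(Z_i))$ time. Extracting the walks takes $O(c\vol(A)+s(A))$ time. Altogether this is $O(h(\vol(A)+s(A)))$.
\end{proof}

\end{document}
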